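# A short proof that the switched configuration model is asymptotically uniform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janson proved that removing the loops and multiple edges of the configuration model by random switchings gives an asymptotically uniform simple graph, provided the degrees have bounded second moment and maximum $o(\sqrt n)$. We give a short, self-contained proof. It counts the preimages of a single switching and then solves $\varphi'\approx\lambda\varphi$. The proof also gives a rate of convergence, and it needs only the second largest degree to be $o(\sqrt n)$. This weaker condition is necessary.

## 1. Introduction

### The model

Let $d_1\ge\dots\ge d_n$ be the degree sequence of a simple graph on $\{1,\dots,n\}$, with $N=\sum_i d_i>0$. Let $G$ be a uniformly random simple graph with these degrees.

Attach $d_i$ half-edges to vertex $i$. A *configuration* is a perfect matching of the $N$ half-edges, and its pairs are the edges of a multigraph [3]. Let $\Gamma_0$ be a uniformly random configuration and $G^*$ its multigraph. Every simple graph with the given degrees comes from $\prod_i d_i!$ configurations. Hence, for every set $A$ of such graphs,

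$$\mathbb P(G^*\in A)=\mathbb P(G^*\text{ is simple})\,\mathbb P(G\in A). \tag{1}$$

An edge is *bad* if it is a loop or is parallel to another edge. Starting from $\Gamma_0$, repeat the following *switching* as long as there is a bad edge.

> Pick a bad edge $ab$. Choose $x$ uniformly among the other $N-2$ half-edges, and let $xy$ be the edge containing it, called the *partner*. Replace $ab$ and $xy$ by $ax$ and $by$.

The law of the result does not depend on which half-edge of the bad edge is called $a$. The bad edge is picked by an arbitrary *rule*, which may be random and may depend on the past. The final simple graph $\widehat G$ is the *switched configuration model*. If the process never stops, $\widehat G$ may be any simple graph with the given degrees.

### Previous results

Switchings were used by McKay [9] to count graphs with given degrees, and by McKay and Wormald [10], with additional rejection steps, to sample them exactly. For the process above, which has no rejection step, the known result is the following.

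**Theorem** (Janson [7, Theorem 2.1]). *If $\sum_i d_i=\Theta(n)$, $\sum_i d_i^2=O(n)$ and $d_1=o(\sqrt n)$, then $d_{\rm TV}(\widehat G,G)\to0$. Equivalently, $\widehat G$ and $G$ can be coupled so that $\mathbb P(\widehat G\ne G)\to0$.*

This theorem transfers distributional limits from $G^*$ to $G$; see [8] for a recent use. The only proof I know is the original one [7, Sections 4–6]. It reverses the whole history of switchings and, for each number of switchings, expresses the likelihood ratio as a weighted count of families of disjoint paths. It proves these counts concentrated, using moments of all orders, an analysis of overlapping paths and uniform integrability. It also relies on the earlier theorem that $\mathbb P(G^*\text{ is simple})$ is bounded away from zero. It gives no rate.

### What is new

We give a much shorter proof of a stronger statement.

**Theorem 1.** *For every $K$ there is a constant $C_K$ such that, if $\sum_i d_i^2\le KN$, then for every rule*

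$$d_{\rm TV}(\widehat G,G)\le C_K\sqrt{\frac{d_1d_2}{N}}.$$

Under Janson's hypotheses $K$ can be fixed and the bound is $O(d_1/\sqrt n)=o(1)$. So Theorem 1 contains his theorem.

The idea is to weight each outcome by $t^X$, where $X$ counts the loops and pairs of parallel edges in $\Gamma_0$. The weighted probability $\varphi(t)$ that the process ends in $A$ interpolates between $\mathbb P(G^*\in A)$ at $t=0$ and $\mathbb P(\widehat G\in A)$ at $t=1$. The first switching alone shows that $\varphi'\approx\lambda\varphi$, where $\lambda=\mathbb EX$. Thus the two probabilities differ by a factor close to $e^\lambda$, whatever $A$ is.

The complete proof is Section 2. It uses only first and second moments, and it quotes no outside result, not even a bound on $\mathbb P(G^*\text{ is simple})$. Section 3, which is not needed for Theorem 1, proves a converse.

**Sources of ideas.** The calculations in Lemma 2 are standard, and similar ones appear in [7]. Lemma 3 is a quantitative form of Janson's observation that the rule does not matter [7, Lemmas 4.1 and 4.2]. Lemma 4 is modelled on the Chen–Stein identity for the Poisson law [2, 4], with test functions of the whole configuration. Stein's method was applied to loops and multiple edges in [1], and to these jointly with small components in [6]. That a random switching undoes conditioning on an edge is also the basis of the resampling oracle for matchings in [5]. The new step is to apply Lemma 4 to the absorption probabilities of the switching process.

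## 2. Proof of Theorem 1

Put $D=d_1d_2$ and $\delta=\sqrt{D/N}$. Then $d_ud_v\le D$ for $u\ne v$, every degree is at most $D$, and $1/N\le\delta^2\le K$. Constants in $O(\cdot)$ depend only on $K$. We may assume $N\ge8$.

Any $r\le4$ given disjoint pairs of half-edges all belong to $\Gamma_0$ with probability

$$\pi_r=\frac1{(N-1)(N-3)\cdots(N-2r+1)}=\Theta(N^{-r}).$$

Call two pairs of half-edges *parallel* if they are disjoint and join the same two distinct vertices. Let $p(e)$ be the number of pairs parallel to the pair $e$. Thus $p(e)=(d_u-1)(d_v-1)\le D$ if $e$ joins $u\ne v$, and $p(e)=0$ if $e$ is a loop. Put

$$S=\sum_i\binom{d_i}2=O(N),\qquad Q=\sum_e p(e)\le\sum_{u<v}d_u^2d_v^2=O(N^2),$$

where $e$ runs over all pairs of half-edges.

A *defect* of a configuration $\gamma$ is a loop or a set of two parallel edges. Let $X(\gamma)$ be the number of defects, and let

$$Z(\gamma)=\frac1{N-2}\Bigl(S+\frac12\sum_{e\in\gamma}p(e)\Bigr).$$

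Write $X=X(\Gamma_0)$, $Z=Z(\Gamma_0)$ and

$$\lambda=\mathbb EX=S\pi_1+\tfrac12Q\pi_2=O(1).$$

Let $T$ be the number of ordered triples of mutually parallel edges in $\Gamma_0$.

**Lemma 2.** *We have $\mathbb ET=O(\delta^2)$, $\ \mathbb EX^2=O(1)$ and $\mathbb E|Z-\lambda|=O(\delta)$.*

*Proof.* First, $\mathbb ET\le\pi_3\sum_e p(e)^2\le\pi_3DQ=O(\delta^2)$.

Two defects of $\Gamma_0$ are equal, or share no edge, or together form three parallel edges. Since $\pi_{r+s}=O(\pi_r\pi_s)$ for $r,s\le2$, this gives $\mathbb EX^2\le\lambda+O(\lambda^2)+\mathbb ET=O(1)$.

Finally, $\mathbb EZ=(S+\frac12Q\pi_1)/(N-2)=\lambda+O(1/N)$. The indicators of the events $\{e\in\Gamma_0\}$ have variances at most $\pi_1$ and pairwise covariances at most $\pi_2-\pi_1^2=O(N^{-3})$. Hence

$$\operatorname{Var}Z\le\frac{DQ\pi_1+Q^2(\pi_2-\pi_1^2)}{(N-2)^2}=O(\delta^2).\qquad\square$$

**Lemma 3.** *The processes given by any two rules can be coupled, with the same $\Gamma_0$, so that the following hold on an event $\mathcal E$ with $\mathbb P(\mathcal E^c)=O(\delta^2)$.*

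- *(a) $\Gamma_0$ has no three parallel edges.*
- *(b) In both processes, no partner is bad and each switching lowers the number of defects by exactly one.*
- *(c) Both processes stop at the same graph.*

*Proof.* Condition on $\Gamma_0$. If $T>0$, run the processes independently and declare that $\mathcal E$ fails. Otherwise the $k=X$ defects of $\Gamma_0$ are edge-disjoint. Let the $i$th defect have ends $u_i,v_i$, equal for a loop. Choose $x_1,\dots,x_k$ independently and uniformly among all $N$ half-edges, and let $x_iy_i$ be the edge of $\Gamma_0$ containing $x_i$.

Run each process as follows. The first time its rule picks an edge $ab$ of the $i$th defect, let $a$ be at $u_i$ and use $x=x_i$, unless $x_i\in\{a,b\}$. In all other cases choose $x$ afresh. A process consults each $x_i$ at most once, so it has the correct law.

Let $U$ consist of the vertices $u_i,v_i$ and their neighbours in $\Gamma_0$. Let $\mathcal E$ be the event that the edges $x_iy_i$ avoid $U$ and are pairwise vertex-disjoint.

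A vertex $u$ has at most $d_u$ neighbours other than itself, each of degree at most $D/d_u$. So $u$ and its neighbours carry at most $2D$ half-edges, and $U$ carries at most $4kD$. The ends of the edges $x_jy_j$ with $j<i$ carry at most $2kD$ more. Each of $x_i$ and $y_i$ is uniform and independent of these earlier edges. Therefore $\mathcal E$ fails with conditional probability at most $2k\cdot6kD/N$. By Lemma 2,

$$\mathbb P(\mathcal E^c)\le\mathbb ET+12\,\delta^2\,\mathbb EX^2=O(\delta^2).$$

Suppose $\mathcal E$ holds. The edges $x_iy_i$ avoid $U$, so none of them is bad. Their $2k$ end vertices $\bar x_i,\bar y_i$ are therefore distinct and outside $U$. Consequently, none of the edges $u_i\bar x_i$ and $v_i\bar y_i$ is a loop, or parallel to another of them, or parallel to an edge of $\Gamma_0$.

By induction on the steps, in whatever order the defects are picked, the switching for the $i$th defect deletes $\bar x_i\bar y_i$ and one copy of $u_iv_i$, and adds $u_i\bar x_i$ and $v_i\bar y_i$. It destroys that defect, leaves the others intact and creates none. This proves (b) and (c). $\square$

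We apply Lemma 3 to the given rule and the following *uniform rule*: pick a uniformly random defect, then a uniformly random edge of it. Under the uniform rule the process is a Markov chain $\Gamma_0,\Gamma_1,\dots$, in which we make the simple configurations absorbing. By the Cauchy–Schwarz inequality,

$$\mathbb E[X;\mathcal E^c]\le\bigl(\mathbb EX^2\cdot\mathbb P(\mathcal E^c)\bigr)^{1/2}=O(\delta). \tag{2}$$

The next lemma says that one switching undoes a bias by $X$.

**Lemma 4.** *Uniformly over all functions $f$ from configurations to $[0,1]$,*

$$\mathbb E[Xf(\Gamma_1)]=\lambda\,\mathbb Ef(\Gamma_0)+O(\delta).$$

*Proof.* Fix a configuration $\gamma$. A switching that results in $\gamma$ is determined, together with its starting configuration, by the bad edge $ab$ that it removes. Indeed, $x$ and $y$ must be the half-edges matched to $a$ and $b$ in $\gamma$. On $\mathcal E$, a first switching that results in $\gamma$ is of one of two kinds.

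- The edge $ab$ is a loop. There are at most $S$ possibilities for $ab$. Given the starting configuration, the rule picks $ab$ with probability $1/X$.
- The edge $ab$ is parallel to exactly one other edge, by (a). That edge is not the partner, by (b), so it belongs to $\gamma$. There are thus at most $\sum_{e\in\gamma}p(e)$ possibilities for $ab$, and the rule picks $ab$ with probability $1/(2X)$.

In both cases the required $x$ is then chosen with probability $1/(N-2)$. All starting configurations have the same probability, so

$$\mathbb E\bigl[X;\ \mathcal E\cap\{\Gamma_1=\gamma\}\bigr]\le Z(\gamma)\,\mathbb P(\Gamma_0=\gamma).$$

Multiply by $f(\gamma)$ and sum over $\gamma$. By (2) and Lemma 2,

$$\mathbb E[Xf(\Gamma_1)]\le\mathbb E[Zf(\Gamma_0)]+O(\delta)\le\lambda\,\mathbb Ef(\Gamma_0)+O(\delta).$$

Since $\mathbb EX=\lambda$, the same inequality for $1-f$ gives the matching lower bound. $\square$

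**Proof of Theorem 1.** Fix a set $A$ of simple graphs with the given degrees. Let $h(\gamma)$ be the probability that the chain started at $\gamma$ stops at a graph in $A$. By the Markov property, $h(\Gamma_0)=\mathbb E[h(\Gamma_1)\mid\Gamma_0]$. Consider the polynomial

$$\varphi(t)=\mathbb E\bigl[t^Xh(\Gamma_0)\bigr].$$

Its constant term is $\varphi(0)=\mathbb P(G^*\in A)$. By Lemma 3(c), $\varphi(1)=\mathbb P(\widehat G\in A)+O(\delta)$. For $0<t\le1$,

$$
\begin{aligned}
\varphi'(t)&=\mathbb E\bigl[X\,t^{X-1}h(\Gamma_1)\bigr] &&\text{by the Markov property,}\\
&=\mathbb E\bigl[X\,t^{X(\Gamma_1)}h(\Gamma_1)\bigr]+O(\delta) &&\text{by Lemma 3(b) and (2),}\\
&=\lambda\varphi(t)+O(\delta) &&\text{by Lemma 4 with } f(\gamma)=t^{X(\gamma)}h(\gamma).
\end{aligned}
$$

So $e^{-\lambda t}\varphi(t)$ has derivative $O(\delta)$, uniformly in $t$ and $A$. Integrating over $[0,1]$ and using $\lambda=O(1)$ and (1), we get

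$$\mathbb P(\widehat G\in A)=e^\lambda\,\mathbb P(G^*\text{ is simple})\,\mathbb P(G\in A)+O(\delta).$$

Taking $A$ to be the set of all simple graphs with the given degrees shows that $e^\lambda\,\mathbb P(G^*\text{ is simple})=1+O(\delta)$. Hence $\mathbb P(\widehat G\in A)=\mathbb P(G\in A)+O(\delta)$, uniformly in $A$. $\blacksquare$

## 3. The condition $d_1d_2=o(N)$ is necessary

Janson [7, Example 3.7] showed that asymptotic uniformity fails for the degrees $(m,m,1,\dots,1)$ with $m\sim\sqrt{\alpha n}$. The event he used works in general.

**Proposition 5.** *Suppose that $\sum_i d_i^2\le KN$, $N\to\infty$ and $d_1d_2/N\to\alpha>0$. Then, for every rule,*

$$\liminf d_{\rm TV}(\widehat G,G)\ge\frac1{1+\alpha}-e^{-\alpha}>0.$$

*Proof.* Let $B$ be the set of multigraphs in which vertices 1 and 2 are not adjacent.

By Cauchy–Schwarz, any $m$ vertices carry at most $\sqrt{mKN}$ half-edges. So a vertex has $O(N^{1/2})$ neighbours, and these carry $O(N^{3/4})$ half-edges. Call a switching of an edge (bad or not) *clean* if the partner is not a loop and avoids vertex 1, the ends of the switched edge, and the neighbours of those ends. A clean switching creates no defect. If a configuration has at most $k$ defects, with $k$ fixed, then all but $o(N)$ choices of $x$ are clean.

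Clean switchings of the edge $12$ turn each simple graph outside $B$ into $(1-o(1))N$ different simple graphs in $B$. Each graph in $B$ arises in at most $d_1d_2$ ways, since a neighbour of 1 and a neighbour of 2 determine the switching. Thus $\mathbb P(G\notin B)\le(\alpha+o(1))\,\mathbb P(G\in B)$, and so

$$\mathbb P(G\in B)\ge\frac1{1+\alpha}-o(1).$$

Now fix $k$. If $X\le k$, then with probability $1-o(1)$ the process stops after at most $k$ switchings, all clean. A clean switching of a bad edge cannot destroy the adjacency of 1 and 2. Hence

$$\mathbb P(\widehat G\in B)\le\lambda/k+\mathbb P(G^*\in B,\ X\le k)+o(1).$$

Generate $\Gamma_0$ by first matching the free half-edges at vertex 1, one at a time. If $G^*\in B$ and $X\le k$, this takes at least $d_1-k$ steps, and each step misses vertex 2. The probability of this is at most $(1-d_2/N)^{d_1-k}\to e^{-\alpha}$. Letting $k\to\infty$ gives $\limsup\mathbb P(\widehat G\in B)\le e^{-\alpha}$. $\square$

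Since $d_2^2\le d_1d_2\le d_2\sqrt{KN}$, the conditions $d_1d_2=o(N)$ and $d_2=o(\sqrt N)$ are equivalent. Theorem 1, together with Proposition 5 applied along subsequences, therefore gives an exact criterion.

**Corollary 6.** *If $\sum_i d_i=\Theta(n)$ and $\sum_i d_i^2=O(n)$, then $d_{\rm TV}(\widehat G,G)\to0$ if and only if the second largest degree is $o(\sqrt n)$.*
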